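\documentclass[english,12pt]{smfart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\def\cO{{\mathcal O}}
\def\cM{{\mathcal M}}
\def\QQ{{\mathbf Q}}
\def\FF{{\mathbf F}}
\def\PP{{\mathbf P}}
\def\ord{{\rm ord}}
\def\gr{{\rm gr}}

\begin{document}

\title[Lipschitz continuity in arbitrary characteristic]{Piecewise Lipschitz continuity over valued fields of arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over $\QQ_p$, an algebraic function with bounded first derivatives is piecewise Lipschitz continuous. This fails over $\FF_q((t))$. We prove a substitute over every non-archimedean field. If $f$ satisfies an equation $P(x,f(x))=0$ of degree $D$ on a part of the unit ball, and its Hasse derivatives of order at most $D$ are bounded by $1$, then $f$ is $1$-Lipschitz on each of at most $\deg_yP$ pieces. Neither bound can be lowered in general. The theorem extends to Taylor estimates of any order and to restricted analytic equations. We also prove that an algebraic set of dimension $m$ and degree $D$ is a union of $(m+1)D$ Lipschitz graphs, which are isometric to subsets of affine $m$-space when the residue field is not too small. The proofs use neither cell decomposition nor resolution of singularities.
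\end{abstract}

\maketitle

\section*{Introduction}

Over a totally disconnected field, a bound on the derivative of a function says nothing about its values at distant points. For tame functions, one can hope to recover a global estimate after cutting the domain into finitely many pieces. Cluckers, Comte and Loeser \cite{CCL} showed that this is possible for semi-algebraic and subanalytic functions over a finite extension of $\QQ_p$. Along the way they decomposed definable sets into cells with Lipschitz centers. These are the $p$-adic counterparts of two theorems of Kurdyka \cite{Kur}.

Both results have since been refined. The Lipschitz constant can be preserved \cite{CH}. There are versions for Taylor approximation of higher order \cite{CCL2}, and versions which are uniform over local fields of large residue characteristic \cite{CFL}. An axiomatic treatment in characteristic zero is given in \cite{CHR}.

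All these works rest on cell decomposition and on the Jacobian property. They reach the fields $\FF_q((t))$ only by transfer, when the characteristic is large compared with the data. In fixed characteristic $p$ no cell decomposition is known, and $x\mapsto x^p$ violates the Jacobian property. We refer to \cite{Clu} for a recent account. The theorem of \cite{CCL} is in fact false there: the function $(x_1/x_2)^p$ has zero differential and is not piecewise Lipschitz.

In this paper we prove the following two statements over every non-archimedean field, whatever its characteristic, residue field or ramification. The first is part of Theorem \ref{main}.
\begin{quote}
Let $f$ satisfy an equation $P(x,f(x))=0$ of degree $D$ on a part of the unit ball. If its Hasse derivatives of orders $1,\ldots,D$ are bounded by $1$, then $f$ is $1$-Lipschitz on each of at most $\deg_yP$ pieces.
\end{quote}
The second is part of Theorem \ref{graphs}.
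\begin{quote}
An algebraic set of dimension $m$ and degree $D$ is a union of $(m+1)D$ pieces, on each of which one of $m+1$ linear maps to affine $m$-space is bi-Lipschitz.
\end{quote}
The numbers of pieces are linear in the degree and do not depend on the field. Such bounds are not provided by the works above, even over $\QQ_p$.

In one respect we obtain less than \cite{CCL}: we do not show that the pieces are definable. Nor do we treat arbitrary first-order definable sets over $\FF_q((t))$, whose structure remains an open problem.

\subsection*{}
Let us sketch the method. Say that two points are in conflict if they violate the desired inequality. A suitable partition is then a coloring of the graph of conflicts. Over a non-archimedean field this graph compares two ultrametrics, and its chromatic number is therefore equal to the size of its largest clique. So no piece has to be constructed. It suffices to bound the size of a finite set of points which are pairwise in conflict.

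For the first statement, we show that the Taylor polynomials $T_a$ at the points of a clique behave like distinct roots of $P$, although they are taken at different points. More precisely, $\prod_a(y-T_a)$ divides $P$ modulo a suitable ideal attached to any ball containing the clique. This is proved by merging clusters one at a time, and no precision is lost in the process. Reduction to the residue field then bounds the number of factors.

For the second statement, we need projections which are transversal at a given point on all scales at once. They play the role of the regular projections of Mostowski \cite{Mos} and Parusi\'nski \cite{Par}. In characteristic $p$ they cannot be detected on tangent spaces, and we read them off the Chow form instead.

\section{Basic terminology and examples}

\subsection{}
Let $K$ be a field with a non-trivial non-archimedean absolute value. We denote its valuation ring by $\cO_K$, the maximal ideal by $\cM_K$ and the residue field by $k$. We fix an extension of the absolute value to an algebraic closure $\overline K$. Tuples carry the maximum norm. The Gauss norm $\|g\|$ of a polynomial is the maximum of the absolute values of its coefficients. It is multiplicative. For $g=\sum c_\alpha(x-a)^\alpha$ and $\rho>0$ we put
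$$
\|g\|_{a,\rho}=\max_\alpha|c_\alpha|\rho^{|\alpha|}.
$$
This norm is unchanged if $a$ is replaced by $a'$ with $|a-a'|\le\rho$.

We use Newton polygons in the following form. For a nonzero polynomial $\sum c_j(y-b)^j$, the number of roots $\eta$ with $|\eta-b|\le\rho$, counted with multiplicity in an algebraic closure, is the largest index $j$ at which $|c_j|\rho^j$ is maximal.

Suppose that $K$ is complete and that $f$ is (locally) analytic on an open subset of $K^m$. Its \emph{Hasse derivatives} are defined by the expansions
$$
f(x)=\sum_\alpha\partial^{[\alpha]}f(a)\,(x-a)^\alpha .
$$
We write $K\langle x,y\rangle$ for the algebra of power series whose coefficients tend to $0$. The \emph{reduction} of a nonzero $P\in K\langle x,y\rangle$ is the nonzero polynomial $\bar P\in k[x,y]$ obtained by scaling $P$ to have Gauss norm $1$ and reducing modulo $\cM_K$.

The next examples show what can be expected.

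\begin{example}\label{ex1}
Let $K$ have characteristic $p$. The function $f=(x_1/x_2)^p$ on $\cO_K\times(\cO_K\setminus\{0\})$ is analytic with zero differential, hence locally $1$-Lipschitz. Take distinct $c_0,\ldots,c_s\in\cO_K$. Between two of the points $(c_ix_2,x_2)$, the difference quotient of $f$ has size $|c_i-c_j|^{p-1}/|x_2|$, which tends to infinity as $x_2\to0$. So there is no partition into $s$ pieces on which $f$ is Lipschitz.
\end{example}

\begin{example}\label{ex2}
Still in characteristic $p$, let $D>1$ be a power of $p$, and let $f(x)=x^D/\varepsilon$ on $\cO_K$. This function satisfies an equation of degree $D$, and its Hasse derivatives of orders $1,\ldots,D-1$ vanish. For given $s$ and $C$, if $|\varepsilon|$ is small, there is no partition into $s$ pieces on which $f$ is $C$-Lipschitz.

A trace of this remains in characteristic zero. Over a finite extension of $\QQ_p$ the function $x^p/p$ has derivative bounded by $1$ on $\cO_K$, but at least $\#k$ pieces are needed to make it $1$-Lipschitz.
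\end{example}

\begin{example}\label{ex3}
Coordinate projections suffice in \cite{CCL}, but not in characteristic $p$. Consider the curve $y=x^p$ in $K^2$. A subset on which $x$ is bi-Lipschitz is bounded, and a subset on which $y$ is bi-Lipschitz is uniformly discrete. Finitely many such subsets cannot cover the curve.
\end{example}

\section{The main results}

\begin{theorem}[Main theorem]\label{main}
Let $K$ be complete, let $U\subset\cO_K^m$ be open, and let $f:U\to K$ be analytic with $P(x,f(x))=0$ on $U$. Assume one of the following.
\begin{itemize}
\item[a)] $P\in K[x,y]$ is nonzero, of total degree $D$ and of degree $d$ in $y$.
\item[b)] $|f|\le1$, and $P\in K\langle x,y\rangle$ is nonzero, with reduction of total degree $D$ and of degree $d$ in $y$.
\end{itemize}
Let $r\ge1$, and let $A$ be the set of $a\in U$ such that
$$
|\partial^{[\alpha]}f(a)|\le1\quad\mbox{for }1\le|\alpha|\le rD.
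$$
Then $A$ has a partition into at most $d$ pieces such that, for $a,a'$ in the same piece,
\begin{equation}\label{taylor}
\Bigl|f(a)-\sum_{|\alpha|<r}\partial^{[\alpha]}f(a')\,(a-a')^\alpha\Bigr|\le|a-a'|^r .
\end{equation}
In particular, for $r=1$, the function $f$ is $1$-Lipschitz on each piece.
\end{theorem}

By Example \ref{ex2}, for $r=1$ the order $D$ cannot be replaced by $D-1$, even if one allows a larger constant and more pieces. The number $d$ is optimal too, as one sees from a locally constant function with $d$ values far from each other. Since the bounds involve only degrees, the theorem is automatically uniform in algebraic families.

The second theorem needs no hypothesis on derivatives.

\begin{theorem}[Decomposition into Lipschitz graphs]\label{graphs}
For all $n$ and $D$ there is an integer $N$ with the following property. Let $K$ be any non-archimedean field, and let $\varpi\in K$ with $0<|\varpi|<1$. Let $X\subset\overline K{}^n$ be an algebraic set of pure dimension $m$, with $0<m<n$, and of degree $D$. Then there are $m\times n$ matrices $\pi_0,\ldots,\pi_m$ over $\cO_K$ and a partition of $X$ into at most $(m+1)D$ pieces such that, on each piece, one of the $\pi_i$ satisfies
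$$
|\varpi|^N|z-z'|\le|\pi_iz-\pi_iz'|\le|z-z'| .
$$
If $k$ has at least $N$ elements, one can arrange that $|\pi_iz-\pi_iz'|=|z-z'|$.
\end{theorem}

The matrices are defined over $K$. So, when $\#k\ge N$, the set $X\cap K^n$ is a union of $(m+1)D$ isometric copies of subsets of $K^m$. At least $D$ pieces are needed in general, as shown by $D$ parallel $m$-planes. Over a local field, the pieces can be reassembled into a single embedding.

\begin{cor}\label{embed}
In Theorem \ref{graphs}, let $K$ be a local field whose residue field has $q\ge\max(N,s)$ elements, where $s=(m+1)D$. Normalize the absolute value so that a uniformizer has size $q^{-1}$. Then there is a map $\psi:X\cap\cO_K^n\to\cO_K^m$ such that, for all $z,z'$,
$$
q^{-2s}|z-z'|\le|\psi(z)-\psi(z')|\le|z-z'| .
$$
\end{cor}

\section{Some results on ultrametrics and on projections}

\begin{definition}
Let $\theta$ be an ultrametric on a set $A$, and let $\epsilon\le\theta$ be a pseudometric satisfying the ultrametric inequality. Two points are \emph{in conflict} if $\epsilon(a,a')<\theta(a,a')$. A \emph{clique} is a finite nonempty set in which any two distinct points are in conflict.
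\end{definition}

For finite $A$, the following lemma is an instance of the perfectness of cographs \cite{Sei}. We include the short argument.

\begin{lem}\label{color}
If every clique has at most $s$ elements, then $A$ has a partition into at most $s$ pieces on each of which $\epsilon=\theta$.
\end{lem}

\begin{proof}
A graph can be colored with $s$ colors as soon as all its finite subgraphs can \cite{BE}. So we may assume that $A$ is finite, with at least two points, and use induction on $\#A$. Let $\delta$ be the diameter of $A$ for $\theta$.

Suppose that the equivalence relation $\epsilon<\delta$ has several classes. Between different classes we have $\epsilon=\theta=\delta$, so there is no conflict. We color each class by induction, with the same $s$ colors.

Otherwise $\epsilon<\delta$ everywhere. The relation $\theta<\delta$ has several classes $A_i$, and points of different classes are always in conflict. Let $s_i$ be the largest size of a clique in $A_i$. Then $\sum s_i\le s$. We color each $A_i$ by induction, with its own set of $s_i$ colors.
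\end{proof}

\begin{definition}
Let $L$ be a non-archimedean field, let $P\in L[x_1,\ldots,x_m,y]$ be nonzero, and let $w\in L^{m+1}$. Write $P_{w,j}$ for the homogeneous part of degree $j$ of $P(w+(x,y))$. Call $w$ a \emph{transversal zero} of $P$ if $P(w)=0$ and, for every $j$, the coefficient of $y^j$ in $P_{w,j}$ has absolute value $\|P_{w,j}\|$.
\end{definition}

\begin{lem}\label{transversal}
If $\deg P\le D$, the set of transversal zeros of $P$ is a union of at most $D$ graphs of $1$-Lipschitz functions of $x$.
\end{lem}

\begin{proof}
Let $w=(a,b)$ be a transversal zero and let $\rho>0$. Put $M=\max_j\|P_{w,j}\|\rho^j$, and let $\mu=\mu(w,\rho)$ be the largest index attaining this maximum. Then $1\le\mu\le D$.

For $|a'-a|\le\rho$, write $P(a',b+y)=\sum c_iy^i$. A monomial $x^\alpha y^i$ of $P(w+(x,y))$ contributes at most $M$ to $|c_i|\rho^i$, and strictly less if $|\alpha|+i>\mu$. The monomial $y^\mu$ contributes exactly $M$. Therefore
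\begin{equation}\label{roots}
P(a',\cdot)\mbox{ has exactly $\mu(w,\rho)$ roots $\eta$ with }|\eta-b|\le\rho .
\end{equation}

On the set of transversal zeros, put $\theta=|w-w'|$ and $\epsilon=|a-a'|$. We claim that a clique $S$ containing $w$, of diameter at most $\rho$, has at most $\mu(w,\rho)$ elements. We use induction on $\#S$, the case of one point being clear.

Let $\delta>0$ be the diameter of $S$, and let $S_1,\ldots,S_l$ be its classes for $\theta<\delta$. Since $S$ is a clique, $\epsilon<\delta$ on $S$. Choose $\rho'<\delta$ larger than all values of $\epsilon$ on $S$ and than the diameters of the $S_i$. Pick $w_i=(a_i,b_i)\in S_i$. By induction and by (\ref{roots}), the polynomial $P(a,\cdot)$ has at least $\#S_i$ roots within distance $\rho'$ of $b_i$. These discs are disjoint, since $|b_i-b_j|=\delta$ for $i\ne j$. They all lie within distance $\rho$ of $b$. So $\#S\le\mu(w,\rho)$, again by (\ref{roots}).

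The claim shows that cliques have at most $D$ elements, and Lemma \ref{color} applies.
\end{proof}

The next lemma will provide the projections. It will be applied to ultraproducts, so we allow valuations of any rank.

\begin{lem}\label{choice}
Let $E$ be an algebraically closed field with a Krull valuation. Let $\Sigma\subset\cO_E$ be an infinite set whose elements have distinct residues. Let $X\subset E^n$ be an algebraic set of dimension at most $m$. Let $G_0,\ldots,G_D\in E[z,T,u]$, where $z,T,u$ are tuples of variables. Then there are tuples $\pi_0,\ldots,\pi_m$ with entries in $\Sigma$ such that, for every $z\in X$, some $\pi_i$ satisfies
$$
\|G_j(z,T,\pi_i)\|=\|G_j(z,T,u)\|\quad\mbox{for all }j.
$$
The Gauss norms are taken in $E[T]$ and in $E[T,u]$.
\end{lem}

\begin{proof}
For $J\subset\{0,\ldots,D\}$, let $X_J$ be the locally closed set of $z\in X$ such that $G_j(z,T,u)\ne0$ exactly for $j\in J$. The product $\prod_{j\in J}G_j(z,T,u)$ defines a morphism from $X_J$ to the projective space of polynomials in $(T,u)$ of some bounded degree. Let $I$ be the homogeneous ideal of its image.

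In each degree, the forms of $I$ with integral coefficients make up a saturated submodule of a finite free $\cO_E$-module, hence a direct summand. Their reductions thus form an ideal with the same Hilbert function as $I$. Consequently the reductions of the points of the image lie in a projective algebraic set $Z_J$ over the residue field, with $\dim Z_J\le m$.

Let $Z$ be the disjoint union of the $Z_J$. Its points are nonzero polynomials $g(T,u)$ up to scalars. Choose a point on each irreducible component of $Z$. The residues of $\Sigma$ form an infinite set, so there is $\pi_0$ with entries in $\Sigma$ such that $g(T,\bar\pi_0)\ne0$ for all the chosen points. The closed subset of $Z$ where $g(T,\bar\pi_0)=0$ then has dimension at most $m-1$. We repeat the construction with this subset. After $m+1$ steps nothing is left.

So, for $z\in X_J$, some substitution $u=\pi_i$ preserves the norm of the product. It cannot increase the norm of a factor, hence it preserves the norm of each factor.
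\end{proof}

\subsection{}\label{chow}
Let $X$ be as in Theorem \ref{graphs}. We recall the classical properties of the Chow form of its projective closure, see for example \cite[I.3]{Kol}. It is a nonzero polynomial $C(\ell_0,\ldots,\ell_m)$ in the coefficients of $m+1$ affine-linear forms, homogeneous of degree $D$ in each of them. It vanishes whenever the $\ell_i$ have a common zero on $X$. If $(\ell_0,\ldots,\ell_m)$ is transformed by $g\in{\rm GL}_{m+1}$, it is multiplied by $(\det g)^D$.

For $z\in\overline K{}^n$, let $R_z(u_0,\ldots,u_m;b_0,\ldots,b_m)$ be the value of $C$ on the forms $\ell_i(\zeta)=u_i\cdot(\zeta-z)-b_i$. Let $R_{z,j}$ be its homogeneous part of degree $j$ in $b$. Write $T$ for $u_0$ and $u$ for the matrix with rows $u_1,\ldots,u_m$, and put
$$
G_j(z,T,u)=R_{z,j}(T,u;1,0,\ldots,0).
$$
This is a polynomial in $(z,T,u)$, of degree bounded in terms of $n$ and $D$, and it is zero for $j>D$. Moreover
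\begin{equation}\label{samenorm}
\|G_j(z,T,u)\|=\|R_{z,j}\| .
\end{equation}
Indeed, suppose that $R_{z,j}\ne0$. It transforms under ${\rm GL}_{m+1}$ as $C$ does, and so does its reduction. The group acts transitively on nonzero vectors $b$, so this reduction does not vanish identically at $b=(1,0,\ldots,0)$.

Let $c\in\cO_K$ be nonzero. We call an $m\times n$ matrix $\pi$ over $\cO_K$ \emph{$c$-regular at $z$} if
$$
\|G_j(z,T,\pi)\|\ge|c|\cdot\|G_j(z,T,u)\|\quad\mbox{for all }j .
$$

\begin{prop}[Regular projections]\label{regular}
There is $N=N(n,D)$ such that, for all $K$, $\varpi$ and $X$ as in Theorem \ref{graphs}, there are matrices $\pi_0,\ldots,\pi_m$ over $\cO_K$ such that at each point of $X$ one of them is $\varpi^N$-regular. If $\#k\ge N$, the same holds with $1$ in place of $\varpi^N$.
\end{prop}

\begin{proof}
We may fix $m$. Suppose that one of the two assertions fails for every $N$, with counterexamples $(K_N,\varpi_N,X_N)$. Let $E$ be a non-principal ultraproduct of the valued fields $\overline K_N$. Each $X_N$ is the zero set of polynomials of degree at most $D$, and dimension is definable in algebraic families. So the ultraproduct $X$ of the $X_N$ is an algebraic subset of $E^n$ of dimension $m$. The polynomials $G_j$ have bounded degrees and give polynomials over $E$.

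For the second assertion we have $\#k_N\ge N$. So the ultraproduct of the rings $\cO_{K_N}$ contains an infinite set $\Sigma$ with distinct residues. Lemma \ref{choice} gives $m+1$ matrices over this ultraproduct such that at each point of $X$ one of them is $1$-regular. This is a first-order property, and \L o\'s's theorem gives a contradiction.

For the first assertion, let $\varpi\in E$ be the class of $(\varpi_N)$. Apply Lemma \ref{choice} to the coarser valuation with ring $\cO_E[1/\varpi]$, and to $\Sigma=\{1,\varpi,\varpi^2,\ldots\}$. Differences of distinct elements of $\Sigma$ are units in this ring, as required. Two Gauss norms which agree for the coarser valuation differ, for the original one, by a factor of at most $|\varpi|^{-e}$ for some integer $e$. So at each point of $X$ one of the matrices is $c$-regular, where $c$ is the class of $(\varpi_N^N)$. This again contradicts \L o\'s's theorem.
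\end{proof}

\section{Proofs of the main results}

\subsection{}\label{setup}
We start with Theorem \ref{main}. Put $\nu=rD$. For $a\in A$, let $T_a$ be the Taylor polynomial of $f$ at $a$ of degree at most $\nu$, and let $\tau_a$ be the one of degree less than $r$. We may assume that $A$ is nonempty, so that $D\ge1$. Since $a\in\cO_K^m$, the hypotheses give
\begin{equation}\label{jets}
T_a-f(a)\in\cO_K[x],\qquad P(x,T_a(x))\mbox{ vanishes at $a$ to order }>\nu .
\end{equation}
Nothing else about $f$ will be used. We may therefore enlarge $K$, keeping $A$ and the $T_a$, and assume that it is algebraically closed and complete.

For $a,a'\in A$, write $\tau_a-\tau_{a'}=\sum_{|\alpha|<r}c_\alpha(x-a)^\alpha$ and put
$$
\epsilon(a,a')=|a-a'|,\qquad
\theta(a,a')=\max\Bigl(|a-a'|,\ \max_{|\alpha|<r}|c_\alpha|^{1/(r-|\alpha|)}\Bigr).
$$
For $\rho>0$ we have $\theta(a,a')\le\rho$ if and only if $|a-a'|\le\rho$ and $\|\tau_a-\tau_{a'}\|_{a,\rho}\le\rho^r$. This is an equivalence relation, so $\theta$ is an ultrametric. If $\theta(a,a')=\epsilon(a,a')$, then $|c_0|\le|a-a'|^r$, which is (\ref{taylor}). By Lemma \ref{color}, it remains to show that a clique has at most $d$ elements.

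\subsection{}\label{filtration}
Consider points $a\in A$ with $|f(a)|\le1$, so that $T_a$ and $\tau_a$ lie in $\cO_K[x]$. For such a point and for nonzero $c\in\cM_K$, let $F^j_{a,c}$ be the ideal of $\cO_K[x,y]$ generated by the products
$$
c^i(x-a)^\alpha(y-\tau_a)^l,\qquad i+|\alpha|+rl\ge j .
$$
These ideals form a multiplicative filtration, and they grow with $|c|$. If $\theta(a,a')\le|c|$, then $a-a'$ has entries in $c\cO_K$ and $\tau_a-\tau_{a'}\in F^r_{a,c}$. Hence $F^j_{a,c}=F^j_{a',c}$ for all $j$.

Expanding in the basis $(x-a)^\alpha(y-\tau_a)^l$, one sees that the associated graded ring is the polynomial ring
$$
\gr=\Lambda[Y],\qquad\Lambda=(\cO_K/c)[X_1,\ldots,X_m,Z].
$$
Here $X$ and $Z$ are the classes of $x-a$ and $c$, of degree $1$, and $Y$ is the class of $y-\tau_a$, of degree $r$. The subring $\Lambda$ is the graded ring of $\cO_K[x]$, so it does not depend on the point $a$ used to describe the filtration. For a finite set $S$ we put
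$$
Q_S=\prod_{a\in S}(y-T_a).
$$

\begin{lem}[Approximate division]\label{division}
Let $S$ be a clique on which $|f|\le1$. Let $c_0\in\cM_K$ be nonzero, with $|c_0|\le\theta(a,a')$ for all distinct $a,a'\in S$. Let $H\in\cO_K[x,y]$ satisfy
$$
H\in(y-T_a)+F^{\nu+1}_{a,c_0}\quad\mbox{for all }a\in S.
$$
Let $c\in\cM_K$ be such that $|c|$ is at least $|c_0|$ and at least the $\theta$-diameter of $S$. Then, for $a\in S$,
$$
H\in(Q_S)+F^{\nu+1}_{a,c}.
$$
\end{lem}

\begin{proof}
We use induction on $\#S$, the case of one point being the hypothesis. Let $\#S\ge2$. The ideals grow with $|c|$, so we may assume that $|c|$ is the diameter of $S$. All points of $S$ then define the same filtration $F^j$.

Let $S_1$ be one class of $S$ for $\theta<|c|$, and let $S_2=S\setminus S_1$. Put $Q_i=Q_{S_i}$. By induction there are $A_1,A_2\in\cO_K[x,y]$ with
\begin{equation}\label{two}
H\equiv A_1Q_1\equiv A_2Q_2\pmod{F^{\nu+1}} .
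\end{equation}
For $a\in S$ we have $T_a-\tau_a\in(x-a)^r\cO_K[x]$. So $y-T_a$ lies in $F^r$, and its class has the form $Y-h_a$ with $h_a\in\Lambda$. The initial form of $Q_i$ is therefore
$$
q_i=\prod_{a\in S_i}(Y-h_a).
$$
It is monic in $Y$, hence not a zero divisor in $\gr$.

We claim that $h_a-h_{a'}$ is nonzero modulo $\cM_K$ for $a\in S_1$ and $a'\in S_2$. It is the class of $T_a-T_{a'}$, which we compute in the coordinates centered at $a$. The two points are in conflict, so $|a-a'|<\theta(a,a')=|c|$. By the definition of $\theta$, the class of $\tau_a-\tau_{a'}$ then has a unit coefficient on some monomial $X^\alpha Z^{r-|\alpha|}$ with $|\alpha|<r$. The class of $T_a-\tau_a$ is a form in $X$ alone. The class of $T_{a'}-\tau_{a'}$ is a form in $X+c^{-1}(a-a')Z$, so modulo $\cM_K$ it is also a form in $X$ alone. This proves the claim.

It follows that the resultant
$$
\varrho=\prod_{a\in S_1,\ a'\in S_2}(h_a-h_{a'})
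$$
of $q_1$ and $q_2$ has a unit coefficient. A zero divisor in a polynomial ring is killed by a nonzero constant, so $\varrho$ is not a zero divisor in $\Lambda$. Now $\varrho$ lies in the ideal $(q_1,q_2)$, and $\gr/(q_2)$ is a free $\Lambda$-module. Hence
\begin{equation}\label{coprime}
B\,q_1\in(q_2)\ \Longrightarrow\ B\in(q_2)\qquad\mbox{for }B\in\gr .
\end{equation}

Suppose that $H\notin F^{\nu+1}$. By (\ref{two}), its initial form equals both $B_1q_1$ and $B_2q_2$, where $B_i$ is the initial form of $A_i$. By (\ref{coprime}) it is a multiple of $q_1q_2$. So we can subtract a multiple of $Q_1Q_2$ from $H$ to move it one step deeper in the filtration. This preserves the existence of congruences (\ref{two}). After at most $\nu+1$ such steps we reach $F^{\nu+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We keep the notation of \ref{setup}, and let $S$ be a clique.

\textbf{Step 1. If $|f|\le1$ on $S$, then $\#S\le\deg_y\bar P$.}

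Scale $P$ to have Gauss norm $1$. In both cases a) and b), its reduction $\bar P$ has total degree at most $D$. Choose a nonzero $c_0\in\cM_K$ smaller than all $\theta$-distances between distinct points of $S$. Let $H\in\cO_K[x,y]$ be congruent to $P$ modulo $c_0^{\nu+1}$.

By (\ref{jets}), the Taylor coefficients of $H(x,T_a(x))$ at $a$ of order at most $\nu$ are divisible by $c_0^{\nu+1}$. The others are integral. Hence $H\in(y-T_a)+F^{\nu+1}_{a,c_0}$ for all $a\in S$.

On $S$ we have $\theta\le1$. Since $S$ is a clique, all its points have the same residue $\bar a\in k^m$. Let $S_1,\ldots,S_l$ be the classes of $S$ for $\theta<1$. Two points of $S$ lie in the same class if and only if their polynomials $\tau_a$ have the same image in $k[x]$. So the classes correspond to distinct polynomials $\bar\tau_1,\ldots,\bar\tau_l\in k[x]$ of degree less than $r$.

Fix $i$. Give weight $1$ to the coordinates $x-\bar a$ and weight $r$ to $y-\bar\tau_i$. Apply Lemma \ref{division} to $S_i$ and reduce modulo $\cM_K$. We find that $\bar P$ is a multiple of the reduction of $Q_{S_i}$, up to terms of weight greater than $\nu$.

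On the other hand, $\deg\bar P\le D$ and $\deg\bar\tau_i<r$. So all terms of $\bar P$ have weight at most $rD=\nu$. The part of lowest weight of $\bar P$ is therefore a nonzero multiple of the part of lowest weight of the reduction of $Q_{S_i}$. The latter is monic of degree $\#S_i$ in $y-\bar\tau_i$.

Let $\ord$ be the valuation of $k(x)$ given by the order of vanishing at $\bar a$, extended to an algebraic closure. By the Newton polygon, $\bar P\in k(x)[y]$ has at least $\#S_i$ roots $\eta$ with $\ord(\eta-\bar\tau_i)\ge r$. For $i\ne j$ we have $\ord(\bar\tau_i-\bar\tau_j)<r$, so these sets of roots are disjoint. This proves Step 1, and with it case b).

\textbf{Step 2. The case of a polynomial equation.}

Split $S$ into its classes for the relation $|f(a)-f(a')|\le1$. Let $S'$ be one of them, and let $b$ be a value of $f$ on $S'$. Apply Step 1 to $f-b$ and $P(x,b+y)$, which changes neither $\theta$ nor $D$. It bounds $\#S'$ by the degree in $y$ of the reduction of $P(x,b+y)$.

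Give $K(x)$ the Gauss norm. That degree is then the number of roots $\eta$ of $P\in K(x)[y]$ with $|\eta-b|\le1$. Different classes give disjoint discs. Hence $\#S\le d$.
\end{proof}

\begin{remark}
The proof gives $\theta=\epsilon$ on each piece. So the derivatives of $f$ satisfy the corresponding Whitney estimates there:
$$
|\partial^{[\alpha]}f(a)-\partial^{[\alpha]}\tau_{a'}(a)|\le|a-a'|^{r-|\alpha|}\qquad\mbox{for }|\alpha|<r .
$$
Also, only (\ref{jets}) was used. So case a) applies, over a field which need not be complete, to any choice of a simple root $f(a)$ of $P(a,\cdot)$ for $a$ in a subset of $\cO_K^m$. The derivatives are then given by the formal implicit function theorem, and no continuity is required of the choice.
\end{remark}

\begin{proof}[Proof of Theorem \ref{graphs}]
Take $N$ and $\pi_0,\ldots,\pi_m$ from Proposition \ref{regular}. Put $c=\varpi^N$, or $c=1$ if $\#k\ge N$. Let $\pi$ be one of the $\pi_i$, and let $X_\pi$ be the set of points of $X$ at which it is $c$-regular. We may assume that $X_\pi$ is nonempty. It suffices to cut $X_\pi$ into $D$ pieces on which $|\pi z-\pi z'|\ge|c|\,|z-z'|$. The upper bound in the theorem holds because $\pi$ is integral.

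Let $L=\overline K(T_1,\ldots,T_n)$, with the Gauss norm. Note that $|T\cdot z|=|z|$ for $z\in\overline K{}^n$. With the notation of \ref{chow}, put
$$
P(x,y)=R_0(T,\pi;y,cx_1,\ldots,cx_m)\in L[x,y],\qquad
w(z)=(c^{-1}\pi z,\ T\cdot z).
$$
By the definition of $R_z$,
$$
P\bigl(w(z)+(x,y)\bigr)=R_z(T,\pi;y,cx).
$$
In particular $P(w(z))=0$ for $z\in X$. Also $\deg P\le D$, by (\ref{samenorm}).

Let $z\in X_\pi$. The coefficient of $y^j$ in $P_{w(z),j}$ is $G_j(z,T,\pi)$. By (\ref{samenorm}), its absolute value is at least $|c|\,\|R_{z,j}\|$. Every other monomial of $P_{w(z),j}$ involves $x$, so its coefficient has absolute value at most $|c|\,\|R_{z,j}\|$. Since $R_z\ne0$, it follows that $P\ne0$ and that $w(z)$ is a transversal zero of $P$.

By Lemma \ref{transversal}, the set $X_\pi$ splits into at most $D$ pieces on which
$$
|z-z'|=|T\cdot(z-z')|\le|c|^{-1}|\pi z-\pi z'| .
$$
This is the required inequality.
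\end{proof}

\begin{proof}[Proof of Corollary \ref{embed}]
Write $X\cap\cO_K^n=X_1\cup\cdots\cup X_s$, where each $X_i$ is isometric to a subset of $K^m$. We consider only those balls $B\subset\cO_K^n$ which meet $X$, and we let $I(B)$ be the set of $i$ such that $B$ meets $X_i$. The children of a ball are its maximal proper subballs. At most $q^m$ children of $B$ meet a given $X_i$.

To each $B$ of radius $q^{-l}$ we attach a ball $B^*\subset\cO_K^m$ of radius
$$
q^{-l-2(s-\#I(B))},
$$
in such a way that the children of $B$ go to disjoint balls inside $B^*$. We start with any choice for $B=\cO_K^n$ and proceed downwards.

The children $B'$ with $I(B')=I(B)$ number at most $q^m$. We send them to distinct children of $B^*$. If there are exactly $q^m$ of them, then they include all children meeting any of the $X_i$, and we are done.

Otherwise some child of $B^*$ is unused. It contains $q^{2m}\ge sq^m$ disjoint balls of radius $q^{-2}$ times its own. There are at most $sq^m$ remaining children $B'$, and each has $\#I(B')<\#I(B)$. So we can place the corresponding balls $B'^*$ in distinct ones among these.

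Let $\psi(z)$ be the common point of the balls $B^*$ with $z\in B$. If $|z-z'|=q^{-l}$, then $\psi(z)$ and $\psi(z')$ lie in a common ball of radius at most $q^{-l}$. They also lie in disjoint balls of radius at least $q^{-l-1-2s}$. The two inequalities follow.
\end{proof}

\end{document}
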